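\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{main}{Main Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Frozen Latin hypercubes and Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random Latin squares are generated by the Markov chain of Jacobson and Matthews, which changes eight entries at a time and tolerates one negative entry. We prove that this chain has no analogue for Latin hypercubes of any dimension $d\geq 3$: no constant bounds on the size of a move and on the total negative mass make the state space connected. For $d\geq 4$ and large prime order $n$, even bounds equal to $n^{1/101}$ do not suffice. Constant bounds also fail for Steiner systems $S(t,k,n)$ whenever $k>t\geq 2$ and $(t,k)\neq(2,3)$. In particular, they fail for Steiner quadruple systems.
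\end{abstract}
\maketitle

\section{Introduction}
We study whether one combinatorial design can be changed into another by small steps. The question comes from random generation, since a Markov chain can sample designs only if its steps connect them.

We consider two families of designs. Each is specified by a finite set of \emph{cells} and a family of sets of cells, called \emph{lines}.
\begin{itemize}
\item For \emph{Latin hypercubes} of dimension $d$ and order $n$, the cells are the elements of $\Z_n^{d+1}$. A line is obtained by fixing all coordinates but one.
\item For \emph{Steiner systems} $S(t,k,n)$, the cells are the $k$-subsets of a set of $n$ points. They are also called blocks. A line consists of all blocks that contain a given $t$-subset.
\end{itemize}
A \emph{signed design} is an integer function $A$ on the cells whose sum over each line is $1$. Its \emph{defect} is
$$\nu(A)=\sum_c A^-(c),\qquad\text{where } A^-(c)=\max(-A(c),0).$$
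A signed design of defect zero is a \emph{design}, and we identify it with its support. Latin hypercubes of dimension $2$ and $3$ are Latin squares and Latin cubes. In general they are the high-dimensional permutations studied in \cite{LL}.

A design may admit no small modification at all. The remedy found by Jacobson and Matthews is to pass through signed designs of small defect. The following results are the closest to ours.
\begin{enumerate}
\item Any two Latin squares of the same order are joined by a sequence of signed designs of defect at most $1$, in which consecutive terms differ in eight cells \cite{JM}. This is the standard method of generating random Latin squares.
\item Cameron \cite{Cam} extended the chain to other designs with blocks of size three, including Steiner triple systems, and conjectured that it remains connected. Some cases were proved by Drizen \cite{Dri}.
\item Temporary negative entries are used more generally in the analysis of contingency tables \cite{BB}. They replace Markov bases \cite{DS}, which can be arbitrarily complicated already for three-way tables \cite{DO}. The hard instances in \cite{DO} have specially constructed margins, whereas all our margins equal $1$.
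\end{enumerate}
To our knowledge, no analogue of (1) was known for Latin cubes or for Steiner systems with larger blocks, and neither was an obstruction to one.

\begin{problem}
Does the theorem of Jacobson and Matthews extend to Latin hypercubes of higher dimension, or to Steiner systems with larger blocks, if the numbers $1$ and $8$ are replaced by larger constants?
\end{problem}

A \emph{$b$-walk} is a finite sequence of signed designs of defect at most $b$ in which consecutive terms differ in at most $b$ cells. A design $L$ is \emph{$b$-frozen} if no $b$-walk joins it to a different design. By (1), no Latin square of order at least $2$ is $8$-frozen. We show that the answer to the problem is negative in every case.

\begin{main}\label{cubes}
Let $d\geq 3$ and $b\geq 1$. For every sufficiently large $n$ there is a $b$-frozen Latin hypercube of dimension $d$ and order $n$. If $n$ is prime, it is enough that $n>3^{8b}$.
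\end{main}

From dimension four on, the obstruction has polynomial size.

\begin{main}\label{poly}
For every sufficiently large prime $p$ and every $d\geq 4$ there is a $\lfloor p^{1/101}\rfloor$-frozen Latin hypercube of dimension $d$ and order $p$.
\end{main}

\begin{main}\label{steiner}
Let $k>t\geq 2$ with $(t,k)\neq(2,3)$, and let $b\geq 1$. For every sufficiently large admissible $n$ there is a $b$-frozen Steiner system $S(t,k,n)$.
\end{main}

Here $n$ is \emph{admissible} if $\binom{k-i}{t-i}$ divides $\binom{n-i}{t-i}$ for $0\leq i<t$. The excluded pair $(2,3)$ is the subject of Cameron's conjecture, about which we prove nothing.

Our frozen designs are built from objects with no small dense parts. Most of them are supplied by the existence theorems in \cite{KSSS,SSS,LP,DP}. It is well known that sparseness of this kind prevents small moves between designs. It does not by itself prevent walks through signed designs: there are Latin squares of arbitrarily large girth, and (1) applies to them. Our contribution is to show that in the settings above a small defect is trapped as well.

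The theorems can be stated in terms of toric ideals. Take a variable $x_c$ for each cell and a variable $y_\ell$ for each line. Let $I$ be the kernel of the ring homomorphism $x_c\mapsto\prod_{\ell\ni c}y_\ell$. Let $I_{\leq e}$ be the ideal generated by the elements of $I$ of degree at most $e$. For a design $L$ put $x^L=\prod_{c\in L}x_c$.

\begin{maincor}\label{ideal}
Let $L$ be one of the $b$-frozen designs above and let $L'\neq L$ be a design with the same parameters. If $m$ is a monomial and $m(x^L-x^{L'})\in I_{\leq b/2}$, then $\deg m>b$.
\end{maincor}

Section \ref{constructions} describes the designs, and Section \ref{idea} gives a criterion for being frozen. Section \ref{lemmas} contains lemmas on trades. Main Theorems \ref{cubes} and \ref{poly} are proved in Section \ref{hyper}, and Main Theorem \ref{steiner} in Section \ref{systems}. Section \ref{open} lists what remains open.

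\section{Notation}
An integer function $D$ on the cells is \emph{balanced} if its sum over each line is zero. We call a cell \emph{positive} or \emph{negative} according to the sign of $D$. Every line that meets $\supp D$ contains both a positive and a negative cell. All cells lie on equally many lines, so the sum of $D$ over all cells is zero.

Usually $L$ is a design, $A$ is a signed design, and $D=A-L$. A cell $c$ is then called \emph{bad} if $A(c)<0$. There are at most $\nu(A)$ bad cells. We have
\begin{equation}\label{neg}
-D(c)\leq L(c)+A^-(c).
\end{equation}
In particular, \emph{a negative cell that is not bad belongs to $L$}. Summing \eqref{neg} over the negative cells, and using that $D$ has sum zero, gives
\begin{equation}\label{size}
|\supp D|\leq 2\bigl(|\{c\in L: D(c)<0\}|+\nu(A)\bigr).
\end{equation}

A \emph{slice} of $\Z_n^{d+1}$ is obtained by fixing some coordinates, and a \emph{hyperplane} by fixing exactly one. Restriction to a slice with at least one free coordinate preserves designs, signed designs and balanced functions.

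We regard a Latin square $F$ in two ways. It is a function $\Z_n^2\to\Z_n$. It is also the family of triples $(x,y,F(x,y))$ on $3n$ \emph{points}, namely the rows, the columns and the symbols. A family of sets \emph{covers} the points of its union.

\section{Constructions}\label{constructions}
We use three existence theorems.

\begin{thm}[Kwan, Sah, Sawhney and Simkin \cite{KSSS}]\label{girthL}
For every $g$ and every sufficiently large $n$ there is a Latin square of order $n$ in which, for $4\leq v\leq g$, no set of $v$ points contains $v-2$ or more triples.
\end{thm}

\begin{thm}[Delcourt and Postle \cite{DP}]\label{girthS}
Let $k>t\geq 2$. For every $g$ and every sufficiently large admissible $n$ there is a Steiner system $S(t,k,n)$ in which, for $2\leq m\leq g$, any $m$ blocks cover more than $(k-t)m+t$ points.
\end{thm}

\begin{thm}[{\cite{SSS}; see also \cite[Theorem 1.3]{LP}}]\label{spread}
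For every $\gamma>0$ and every sufficiently large $n$ there is a probability distribution on the Latin squares of order $n$ under which any $m$ given triples all occur with probability at most $n^{-(1-\gamma)m}$.
\end{thm}

\begin{lem}\label{sparse}
For every sufficiently large $n$ there is a Latin square of order $n$ in which any $m\leq n^{1/50}$ triples cover at least $7m/8$ points.
\end{lem}
\begin{proof}
Consider the families of $m$ triples that cover fewer than $7m/8$ points. There are at most $(3n)^{7m/8}$ choices for the set of covered points, and then at most $m^{3m}$ choices for the triples. Apply Theorem \ref{spread} with $\gamma=1/16$. The expected number of such families in the square, over all $1\leq m\leq n^{1/50}$, is at most
$$\sum_{1\leq m\leq n^{1/50}}\bigl(3m^3n^{-1/16}\bigr)^m\leq\sum_{m\geq 1}\bigl(3n^{-1/400}\bigr)^m.$$
This is less than $1$ for large $n$.
\end{proof}

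\begin{df}[Hypercubes $C_F$ and $H_F$]
For a Latin square $F$ of order $n$ let
\begin{align*}
C_F&=\{(x,y,z,w)\in\Z_n^4: F(x,y)=F(z,w)\},\\
H_F&=\{(x,y,z,w,u)\in\Z_n^5: F(x,y)+F(z,w)=u\}.
\end{align*}
\end{df}
In both equations each coordinate is uniquely determined by the others. Hence $C_F$ and $H_F$ are Latin hypercubes, of dimensions $3$ and $4$. Higher dimensions are reached as follows.

\begin{lem}\label{lift}
If there is a $b$-frozen Latin hypercube $L$ of dimension $d$ and order $n$, then there is one of dimension $d+1$ and order $n$.
\end{lem}
\begin{proof}
The set
$$L'=\{(x_0,\dots,x_{d+1}):(x_0,\dots,x_{d-1},x_d+x_{d+1})\in L\}$$
is a Latin hypercube. Its restriction to each hyperplane $x_{d+1}=a$ is a translate of $L$, and so is $b$-frozen. A $b$-walk from $L'$ to a design restricts to a $b$-walk between designs on each of these hyperplanes. Thus its last term agrees with $L'$ on all of them.
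\end{proof}

\section{Idea}\label{idea}
We show that a signed design of small defect is either very close to $L$ or far from it. A small step cannot cross the gap between the two ranges. Gaps of this kind are familiar from expander codes \cite{SiSp}, where an error of moderate weight always violates many checks.

\begin{lem}\label{gap}
Let $\mu$ be a nonnegative function on balanced functions such that
$$\mu(0)=0,\qquad \mu(D+D')\leq\mu(D)+\kappa|\supp D'|$$
for a constant $\kappa\geq 0$. Let $L$ be a design and let $M\geq 0$. Suppose that every signed design $A$ with $\nu(A)\leq b$ and $\mu(A-L)\leq M+\kappa b$ has the following properties:
\begin{enumerate}
\item $\mu(A-L)\leq M$;
\item if $\nu(A)=0$, then $A=L$.
\end{enumerate}
Then $L$ is $b$-frozen.
\end{lem}
\begin{proof}
Let $L=A_0,\dots,A_N$ be a $b$-walk. If $\mu(A_i-L)\leq M$, then $\mu(A_{i+1}-L)\leq M+\kappa b$, and (1) improves this to $\mu(A_{i+1}-L)\leq M$. By induction $\mu(A_N-L)\leq M$. If $A_N$ is a design, then (2) gives $A_N=L$.
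\end{proof}

We use two choices of $\mu$. One is $|\supp D|$, with $\kappa=1$. The other, on $\Z_n^4$, is the number of hyperplanes that meet $\supp D$, with $\kappa=4$.

\begin{proof}[Proof of Corollary \ref{ideal}]
The ideal $I_{\leq b/2}$ is generated by binomials $x^P-x^Q\in I$ of degree at most $b/2$. For each of them $P-Q$ is balanced and is supported on at most $b$ cells. Write $m=x^U$. By the correspondence between binomial ideals and walks \cite{DS}, the assumption gives a sequence of nonnegative integer functions from $L+U$ to $L'+U$ whose steps are such differences. Subtracting $U$ from each term, we obtain signed designs of defect at most $\deg m$. If $\deg m\leq b$, they form a $b$-walk from $L$ to $L'$, which is impossible.
\end{proof}

\section{Combinatorial lemmas}\label{lemmas}
\begin{df}[Trade]
Let $r\geq 3$. A \emph{trade} with block size $r$ is a nonzero integer function $D$ on the $r$-subsets of a finite set, such that $\sum_{B\supset\{p,q\}}D(B)=0$ for all points $p\neq q$.
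\end{df}
Summing over $q$ shows that also $\sum_{B\ni p}D(B)=0$ for every point $p$. A nonzero balanced function on $\Z_n^3$ is a trade with block size $3$ on the $3n$ points. We call it a \emph{trade in} a Latin square $F$ if all its negative cells belong to $F$.

The facts in this section are largely standard. For Latin trades, Lemma \ref{dense} is usually derived from Euler's formula. A logarithmic bound as in Lemma \ref{cyclic}(1) is due to Dr\'apal and Kepka \cite{DK}. We include short proofs of the forms that we need.

\begin{lem}\label{two}
Every point covered by the support of a trade lies in at least two negative blocks.
\end{lem}
\begin{proof}
Such a point $p$ lies in a positive block $P$. For each $q\in P\setminus\{p\}$, some negative block contains $\{p,q\}$. If only one negative block $B$ contained $p$, we would have $P\subset B$. Then $P=B$, which is absurd.
\end{proof}

\begin{lem}\label{quadratic}
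Let $D$ be a trade and let $f$ be a real function on the points. Put $f(B)=\sum_{p\in B}f(p)$. If $f(B)=0$ for all negative blocks $B$, then $f(B)=0$ for all $B\in\supp D$.
\end{lem}
\begin{proof}
Expand $\sum_B D(B)f(B)^2$. The coefficient of $f(p)f(q)$ is a multiple of the sum of $D$ over the blocks that contain $p$ and $q$. It vanishes whether or not $p=q$, so the whole sum is zero. The negative blocks contribute nothing, and all the other terms are nonnegative.
\end{proof}

\begin{lem}\label{dense}
A trade with block size $r$ has, for some $m\geq 2$, a family of $m$ negative blocks that cover at most $(r-2)m+2$ points.
\end{lem}
\begin{proof}
If $r\geq 4$, take all the negative blocks. By Lemma \ref{two} we have $m\geq 2$, and they cover at most $rm/2\leq(r-2)m$ points.

Let $r=3$. Join two triples of the support if they share a pair. The restriction of the trade to a connected component of this graph is again a trade, so we may assume that the graph is connected. Suppose that there are $m$ negative triples and that the support covers $v$ points. Again $m\geq 2$.

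The real functions $f$ on these points with $f(B)=0$ for all negative $B$ form a space of dimension at least $v-m$. By Lemma \ref{quadratic}, such a function has sum zero on every triple of the support. By connectivity, it is determined by its values at two points of one triple. Hence $v-m\leq 2$.
\end{proof}

The next proof uses the rectification of small sets of residues by Dirichlet's principle; compare \cite{BLR}.

\begin{lem}\label{cyclic}
Let $p$ be a prime and let $D$ be a trade in the addition table
$$\{(\alpha,\beta,u)\in\Z_p^3:\alpha+\beta=u\}.$$
\begin{enumerate}
\item If $\supp D$ covers $v$ points, then $3^v\geq p$.
\item If $|\supp D|\leq M$ for an integer $M$, and the first coordinate takes $k$ values on $\supp D$, then $(2M)^k\geq p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a_1,\dots,a_j\in\Z_p$, and let $N$ be a positive integer with $N^j<p$. Divide $[0,p)^j$ into $N^j$ equal half-open boxes. Two of the $p$ vectors $(\lambda a_1,\dots,\lambda a_j)$, $\lambda\in\Z_p$, lie in the same box. Subtracting them, we find $\lambda\neq 0$ such that each $\lambda a_i$ has an integer representative of absolute value less than $p/N$. Note that multiplying all three coordinates by $\lambda$ preserves the table.

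(1) Suppose that $3^v<p$. We may then assume that every covered point has a representative of absolute value less than $p/3$. Let $f$ be this representative on the covered rows and columns, and its negative on the covered symbols. For $B\in\supp D$ we have $|f(B)|<p$. So $f(B)=0$ if and only if $B$ belongs to the table. By Lemma \ref{quadratic}, the whole support lies in the table. This is impossible, since each line contains only one cell of the table.

(2) Suppose that $(2M)^k<p$. We may then assume that all values of the first coordinate on $\supp D$ have representatives of absolute value less than $p/(2M)$. Let $\alpha$ be the value with the smallest representative. For any other value $\alpha'$, the residue $\alpha'-\alpha$ is represented by an integer in the open interval $(0,p/M)$.

Take a negative cell $(\alpha,\beta,\alpha+\beta)$. The line $(\alpha,\beta,\cdot)$ contains a positive cell $(\alpha,\beta,u)$. The other two lines through that cell contain negative cells $(\alpha',\beta,u)$ and $(\alpha,\beta',u)$, where $\alpha'\neq\alpha$. Both belong to the table, so
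$$\beta'=\beta+(\alpha'-\alpha).$$
Repeat this step, starting from $(\alpha,\beta',u)$. Some negative cell recurs within $M$ steps. Hence a nonempty sum of at most $M$ integers from $(0,p/M)$ is divisible by $p$, a contradiction.
\end{proof}

\section{Latin hypercubes}\label{hyper}
\subsection{Dimension three}
For a balanced function $D$ on $\Z_n^4$, let $\mu(D)$ be the number of hyperplanes that meet its support.

\begin{prop}\label{three}
Let $F$ be a Latin square such that the support of every trade in $F$ covers more than $g$ points. If $A$ is a signed design with $\mu(A-C_F)\leq g$, then
$$\mu(A-C_F)\leq 4\nu(A).$$
\end{prop}
\begin{proof}
Put $D=A-C_F$. The restriction of $C_F$ to any hyperplane is a copy of $F$, with the coordinates relabelled. For example, if $w$ is fixed, replace the coordinate $z$ by $F(z,w)$.

Suppose that a hyperplane meets $\supp D$ and contains no bad cell. The restriction of $D$ to it is then a trade in this copy of $F$. The points that its support covers correspond to distinct hyperplanes meeting $\supp D$, so there are at most $g$ of them. This contradicts the choice of $F$.

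Thus every hyperplane that meets $\supp D$ contains a bad cell. Each bad cell lies on four hyperplanes.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{cubes}]
Put $g=8b$. If $n$ is a prime greater than $3^{8b}$, let $F$ be the addition table of $\Z_n$. It satisfies the hypothesis of Proposition \ref{three} by Lemma \ref{cyclic}(1).

For arbitrary large $n$, take $F$ from Theorem \ref{girthL}. By Lemma \ref{dense}, a trade in $F$ has $m\geq 2$ negative triples that cover $v\leq m+2$ points. As $v\geq 4$, we must have $v>g$. So the hypothesis holds again.

Lemma \ref{gap}, with $\kappa=4$ and $M=4b$, now shows that $C_F$ is $b$-frozen. Lemma \ref{lift} gives all dimensions $d\geq 3$.
\end{proof}

\subsection{Dimension four}
The preceding argument is limited by the size of the smallest trade in a slice. To go beyond it, we combine two different Latin squares. The addition table forces the rows and columns of a projection of the support to be long. The sparse square $F$ then forces that projection to be small.

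\begin{prop}\label{four}
Let $p$ be a sufficiently large prime and let $F$ be a Latin square of order $p$ as in Lemma \ref{sparse}. If $A$ is a signed design with $|\supp(A-H_F)|\leq p^{1/50}$, then
$$|\supp(A-H_F)|\leq 1154\,\nu(A)^2.$$
\end{prop}
\begin{proof}
Put $D=A-H_F$ and $\nu=\nu(A)$. Write a cell as $(\sigma,\tau,u)$, where $\sigma=(x,y)$ and $\tau=(z,w)$. Let $S$ and $T$ be the sets of values taken by $\sigma$ and by $\tau$ on $\supp D$. We count the points covered by the triples $(x,y,F(x,y))$ with $(x,y)\in S$.

\emph{Step 1: rows and columns.} Let $x$ be a row that meets $S$ and is not the first coordinate of a bad cell. Choose $z$ such that $D$ is nonzero on the slice where $x$ and $z$ are fixed. On this slice use the coordinates
$$\alpha=F(x,y),\qquad\beta=F(z,w),\qquad u.$$
Then $H_F$ restricts to the addition table. The slice has no bad cell, so $D$ restricts to a trade in that table.

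For large $p$ we have $(2p^{1/50})^7<p$. By Lemma \ref{cyclic}(2), the coordinate $\alpha$, and hence $y$, takes at least eight values on the support of this trade. So row $x$ contains at least eight elements of $S$.

It follows that $S$ meets at most $|S|/8+\nu$ rows. Fixing $y$ in place of $x$ gives the same bound for columns.

\emph{Step 2: symbols.} Call a symbol \emph{exceptional} if it equals $F(\sigma)$ or $u-F(\tau)$ for some bad cell $(\sigma,\tau,u)$. There are at most $2\nu$ exceptional symbols.

Let $\sigma\in S$, and suppose that $s=F(\sigma)$ is not exceptional. There is a negative cell of the form $(\sigma,\tau,u)$. It is not bad, so it belongs to $H_F$, and therefore $u-F(\tau)=s$. Consequently, the slice where $\tau$ and $u$ are fixed contains no bad cell.

On this slice $D$ is a nonzero matrix with zero row and column sums. Such a matrix has at least two nonzero rows, and each of them has a negative entry. So there is a negative cell $(\sigma',\tau,u)$ with $\sigma'\neq\sigma$. It belongs to $H_F$, and hence $F(\sigma')=s$.

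Thus every non-exceptional symbol in $F(S)$ occurs at least twice on $S$. This gives
$$|F(S)|\leq |S|/2+\nu.$$

\emph{Step 3: counting.} Since $|S|\leq p^{1/50}$, the choice of $F$ and the first two steps yield
$$\tfrac78|S|\leq 2\bigl(\tfrac18|S|+\nu\bigr)+\tfrac12|S|+\nu=\tfrac34|S|+3\nu.$$
Hence $|S|\leq 24\nu$. By symmetry, $|T|\leq 24\nu$.

A cell of $H_F$ is determined by $\sigma$ and $\tau$, so at most $576\nu^2$ cells of $H_F$ are negative. By \eqref{size},
\[
|\supp D|\leq 2(576\nu^2+\nu)\leq 1154\nu^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{poly}]
Let $b=\lfloor p^{1/101}\rfloor$ and $M=1154b^2$. For large $p$ we have $M+b\leq p^{1/50}$. By Proposition \ref{four}, Lemma \ref{gap} applies with $\mu(D)=|\supp D|$. So $H_F$ is $b$-frozen. Lemma \ref{lift} gives all dimensions $d\geq 4$.
\end{proof}

\section{Proof of Main Theorem \ref{steiner}}\label{systems}
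We prove the following estimate.

\begin{thm}\label{estimate}
Let $k>t\geq 2$ with $(t,k)\neq(2,3)$, and let $L$ be a Steiner system as in Theorem \ref{girthS}. If $A$ is a signed design with $|\supp(A-L)|\leq g$, then
$$|\supp(A-L)|\leq\bigl(k\nu(A)\bigr)^k.$$
\end{thm}

Main Theorem \ref{steiner} follows from it by Lemma \ref{gap}, with $\mu(D)=|\supp D|$, $M=(kb)^k$ and $g=M+b$. Throughout the proof, $D=A-L$ is nonzero and $\nu=\nu(A)$.

\subsection{The case $t\geq 3$}
Let $T$ be a $(t-2)$-subset of a block in $\supp D$. We claim that some bad block contains $T$.

The function $B\mapsto D(B\cup T)$, defined on the $(k-t+2)$-sets disjoint from $T$, is a trade. By Lemma \ref{dense}, there are $m\geq 2$ negative blocks of $D$ that contain $T$ and cover at most
$$(k-t)m+2+|T|=(k-t)m+t$$
points. Since $m\leq g$, they cannot all belong to $L$. So one of them is bad, which proves the claim.

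As $t\geq 3$, every point covered by $\supp D$ lies in such a set $T$, and hence in a bad block. Thus $\supp D$ covers at most $k\nu$ points and has at most $(k\nu)^k$ elements.

\subsection{The case $t=2$}
Now $D$ is itself a trade. Let $V$ be the set of points covered by its support. For $p\in V$, let $\deg p$ be the number of negative blocks that contain $p$. By Lemma \ref{two}, $\deg p\geq 2$.

Let $m$ be the number of negative blocks that belong to $L$. There are at most $m+\nu$ negative blocks in all. Since $m\leq g$, we have $|V|\geq(k-2)m$; this also holds trivially for $m\leq 1$. Therefore
\begin{equation}\label{excess}
0\leq\sum_{p\in V}(\deg p-2)\leq k(m+\nu)-2(k-2)m=k\nu-(k-4)m.
\end{equation}

\subsubsection{Blocks of size at least five}
If $k\geq 5$, then \eqref{excess} gives $m\leq k\nu$. By \eqref{size},
$$|\supp D|\leq 2(k+1)\nu\leq(k\nu)^k.$$

\subsubsection{Blocks of size four}
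Let $k=4$. Let $X\subset V$ consist of the points that have degree at least three or lie in a bad block. By \eqref{excess},
$$|X|\leq 8\nu,\qquad\sum_{p\in X}\deg p\leq 2|X|+4\nu\leq 20\nu.$$

We claim that every positive block meets $X$. Suppose that a positive block $P$ does not. For each $p\in P$, the three pairs of $P$ that contain $p$ are covered by the two negative blocks through $p$. Neither block equals $P$, so one of them meets $P$ in exactly three points.

Choose such a block $B$ for one point of $P$. Then choose such a block $B'$ for the point of $P\setminus B$. The blocks $B$ and $B'$ are distinct and share two points of $P$. They are not bad, because they meet $P$ and $P\cap X=\emptyset$. So both belong to $L$. This is impossible in a system with $t=2$, and the claim follows.

At each point, the positive and the negative values of $D$ have the same total absolute value. Using the claim and then \eqref{neg}, we obtain
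\begin{align*}
\sum_{D(P)>0}D(P)&\leq\sum_{p\in X}\ \sum_{B\ni p,\ D(B)<0}|D(B)|\\
&\leq\sum_{p\in X}\Bigl(\deg p+\sum_{B\ni p}A^-(B)\Bigr)\leq 20\nu+4\nu.
\end{align*}
Hence $|\supp D|\leq 48\nu\leq(4\nu)^4$. This completes the proof of Theorem \ref{estimate}.\qed

\begin{rem}
For $t=2$ and $k=3$, the right-hand side of \eqref{excess} is $3\nu+m$, and no bound on $m$ follows. The failure is real. In a triple system, one can exchange two points in consecutive blocks along an arbitrarily long alternating path, and keep the defect bounded by correcting only its two ends.
\end{rem}

\section{Open problems}\label{open}
For Latin cubes our quantitative bound is only logarithmic in the order.

\begin{question}
Is there $c>0$ such that $n^c$-frozen Latin cubes of order $n$ exist for infinitely many $n$? Does the same hold for Steiner quadruple systems?
\end{question}

Our theorems show that local chains with bounded defect are reducible. They do not exclude a chain that connects most designs.

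\begin{question}
Fix $b$ and $d\geq 3$. Does the largest class of Latin hypercubes joined by $b$-walks contain a vanishing proportion of all Latin hypercubes of dimension $d$ and order $n$, as $n\to\infty$?
\end{question}

We have not tried to optimize the exponent in Main Theorem \ref{poly}.

\begin{question}
For fixed $d\geq 3$, how fast does the least $b$ grow for which $b$-walks connect all Latin hypercubes of dimension $d$ and order $n$?
\end{question}

\end{document}
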